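# A short proof of the Colliander–Kenig theorem for generalized KdV on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of local well-posedness for the generalized KdV equations on the right half-line, for every power $k$ and at the regularities of Colliander and Kenig. For $k\ge2$ we iterate in norms that the boundary operator inherits from free solutions by Minkowski's inequality. For $k=1$ we add to the whole-line solution an exponentially decaying correction, whose nonlinear estimate is Hölder's inequality in time.

## 1. Introduction

For an integer $k\ge1$, consider
$$
u_t+u_{xxx}+\tfrac1{k+1}(u^{k+1})_x=0\quad(x>0,\ 0<t<T),\qquad u(x,0)=\phi(x),\quad u(0,t)=f(t).\tag{1}
$$
Put $s_1=0$, $s_2=\frac14$, $s_3=\frac1{12}$, and $s_k=\frac12-\frac2k$ for $k\ge4$. Throughout, $s=s_k$ and $\sigma=(s+1)/3$, so $s,\sigma<\frac12$. Let
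$$
\mathcal D=H^s(\mathbb R^+)\times H^\sigma(\mathbb R^+),\qquad
E_T=C\big([0,T];H^s(\mathbb R^+)\big)\cap C_b\big([0,\infty);H^\sigma(0,T)\big).
$$
A *solution* is a function $u\in E_T$, with $u^{k+1}$ locally integrable, that satisfies the equation in distributions and has the prescribed values at $t=0$ and $x=0$.

**Theorem** (Colliander–Kenig [CK, Theorem 1.1]). *Every point of $\mathcal D$ has a neighbourhood $\mathcal B$ for which there are a time $T>0$ and a Lipschitz map $\mathcal B\to E_T$ sending $(\phi,f)$ to a solution of (1). If $k<4$, then $\mathcal B$ may be any ball $\{\|(\phi,f)\|_{\mathcal D}\le R\}$, and $T$ depends only on $k$ and $R$.*

As in [CK], the solution is obtained from the unique fixed point of a contraction. We do not discuss the global results of [CK, Theorem 1.2].

### Previous work

The proof in [CK] places a point source at $x=0$ and determines it by inverting a Riemann–Liouville integral. It then proves the smoothing, maximal and Bourgain-space estimates for the resulting operator. The cases $k=1,2,4$ are written out, and the others are referred to the methods of [KPV1].

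Lower regularity has since been reached for two powers. For $k=1$, Holmer [H] and Bona–Sun–Zhang [BSZ2] obtained $s>-\frac34$, and a recent preprint of Cavalcante [C] treats $s=-\frac34$. For $k=3$, Compaan–Tzirakis [CT] obtained $s>-\frac16$. These proofs estimate a boundary operator in Bourgain-type spaces, and need either modified spaces or a nonlinear smoothing estimate. For $k=2$ and $k\ge4$ at $s=s_k$, I know of no proof other than that of [CK].

### What is new

The contribution is the proof, which makes three simplifications.

1. **The boundary operator needs no dispersive estimates of its own.** The Laplace-transform solution of [BSZ1] is an average of spatial dilates of one free solution. A version of this formula, with a smooth cutoff, is used in [ET, Lemma 3.2] and [CT, Lemma 4.6] to bound time traces. We use it to obtain all the space-time bounds at once.

2. **For $k=1$ the boundary is treated without Bourgain spaces.** The difference between the half-line and whole-line solutions decays exponentially, although the data need not. We construct it in $e^{-x/2}L^\infty_xL^6_t$. Exponential weights for *decaying data* go back to Kato [K], and on the half-line to [BSZ3].

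3. **One contraction covers all $k\ge2$.** We measure regularity by finite differences, so the nonlinear estimate is Hölder's inequality. The exponents come from the whole-line theory in [KPV1] and [FP].

We need no Riemann–Liouville calculus, no fractional Leibniz or chain rule, and no modified Bourgain spaces. We quote only the linear facts (A)–(D) below and textbook analysis. No result on boundary value problems and no nonlinear estimate is assumed.

## 2. Notation and quoted facts

Let $\hat\phi(\xi)=\int e^{-ix\xi}\phi\,dx$, and let $\mathcal F_t$ be the Fourier transform in time. The free group $S(t)$ has symbol $e^{it\xi^3}$. All solution operators below preserve real-valuedness.

**(A) Free solutions.** The smoothing and maximal estimates on $\mathbb R^2$ are [KPV1, §3]
$$
\big\||\partial_x|S(t)\phi\big\|_{L^\infty_xL^2_t}+\big\||\partial_x|^{-1/4}S(t)\phi\big\|_{L^4_xL^\infty_t}\lesssim\|\phi\|_{L^2}.
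$$
Stein interpolation gives
$$
\|S(t)\phi\|_{L^p_xL^q_t}\lesssim\|\phi\|_{\dot H^{1/2-1/p-3/q}}\tag{2}
$$
for $4\le p<\infty$ and $\frac2p+\frac1q=\frac12$. Since $|\partial_t|^\alpha S(t)=|\partial_x|^{3\alpha}S(t)$, Sobolev embedding in $t$ extends (2) to $\frac2p+\frac1q<\frac12$ with $q<\infty$.

From now on, $L^p_xL^q_t$ is taken over $\mathbb R\times(0,1)$. For $T\le1$, $L^p_xL^q_T$ is taken over $\mathbb R\times(0,T)$. Implicit constants do not depend on $T$.

**(B) Extension by zero.** For an interval $I$ and $0\le r<\frac12$, extension by zero is bounded from $H^r(I)$ to $H^r(\mathbb R)$ [LM, Ch. 1, §11]. We always extend $\phi$ in this way.

Write $\delta_hu=u(\cdot+h)-u$ for differences in $x$. Given a translation-invariant norm $Y$, put
$$
\|u\|_{Y^s}^2=\|u\|_Y^2+\int_{\mathbb R}\|\delta_hu\|_Y^2\,\frac{dh}{|h|^{1+2s}},
$$
omitting the integral if $s=0$. By Plancherel, $(L^2)^s=H^s$. Let $N=L^1_xL^2_t$ and $N_1=\{F\in N:F_x\in N\}$.

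**(C) Real interpolation.** For $0<s<1$,
$$
(N,N_1)_{s,2}=N^s,\qquad \big(H^{1/3}(\mathbb R),H^{2/3}(\mathbb R)\big)_{s,2}=H^{(s+1)/3}(\mathbb R).
$$
The first identity is the Lions–Peetre theorem for the translation group [T, §1.13.2].

The last fact is used only for $k=1$, and only on the whole line. Let $\|u\|_{X^\beta}=\|\langle\tau-\xi^3\rangle^\beta\hat u\|_{L^2(\mathbb R^2)}$, and fix $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$.

**(D) Linear estimates in $X^\beta$** [GTV, §2, Lemma 2.1]. We have $X^{2/3}\hookrightarrow C_b(\mathbb R;L^2)$ and, for $T\le1$,
$$
\|\eta(t)S(t)\phi\|_{X^{2/3}}\lesssim\|\phi\|_{L^2},\qquad
\Big\|\eta(t/T)\int_0^tS(t-t')H(t')\,dt'\Big\|_{X^{2/3}}\lesssim T^{1/12}\|H\|_{X^{-1/4}}.
$$

### The norms

Fix exponents from the following table. For $k=1$ use the row $k=4$, which also has $s=0$. The last two columns are needed only in Section 4.

| $k$ | $(p,q)$ | $(a,b)$ | $\theta$ |
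|---|---|---|---|
| $2$ | $(4,\infty)$ | $(2,2)$ | $1/2$ |
| $3$ | $(60/13,\,15)$ | $(20/7,\,10/3)$ | $1/4$ |
| $\ge4$ | $(5k/4,\,5k/2)$ | $(5,10)$ | $0$ |

In every row (2) applies, and $\frac12-\frac1p-\frac3q=s$. Let $\mathcal T=C_b(\mathbb R_x;H^\sigma(0,1))$. Let $M$ be the space of $u\in C([0,1];H^s(\mathbb R))$ with finite norm
$$
\|u\|_M=\sup_t\|u(t)\|_{H^s}+\|u\|_{L^p_xL^q_t}+\|u\|_{(L^5_xL^{10}_t)^s}.
$$
Since $\delta_h$ commutes with $S(t)$, estimate (2) for $(p,q)$ and $(5,10)$ gives
$$
\|S(t)\phi\|_M\lesssim\|\phi\|_{H^s}.\tag{3}
$$

Finally, $z^{1/3}$ denotes the principal root. If $\operatorname{Re}z=1$ and $z^{1/3}=\alpha+i\beta$, then $\alpha>0$ and $1=\alpha^3-3\alpha\beta^2\le\alpha^3$. Hence
$$
\operatorname{Re}z^{1/3}\ge1\quad\text{when }\operatorname{Re}z=1.\tag{4}
$$

## 3. The linear problem

### The boundary operator

We use the Cauchy distribution with centre $-\frac12$ and width $\frac{\sqrt3}2$:
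$$
d\mu(\lambda)=\frac{\sqrt3}{2\pi}\,\frac{d\lambda}{\lambda^2+\lambda+1},\qquad
\int e^{i\lambda y}\,d\mu(\lambda)=e^{-\frac i2y-\frac{\sqrt3}2|y|}.
$$
For $g\in H^\sigma(\mathbb R)$ supported in $[0,1]$, define on all of $\mathbb R^2$
$$
Wg(x,t)=\int_{\mathbb R}\big(S(t)\psi\big)(\lambda x)\,d\mu(\lambda),\qquad\text{where }\ \hat\psi(\xi)=3\xi^2\hat g(\xi^3).
$$

**Lemma 1.** *In $x>0$, the function $w=Wg$ solves $w_t+w_{xxx}=0$ with $w(x,0)=0$ and $w(0,t)=g(t)$. Moreover,*
$$
\|Wg\|_M+\|Wg\|_{\mathcal T}\lesssim\|g\|_{H^\sigma},\qquad
\|Wg(x,\cdot)\|_{H^\sigma(0,1)}\lesssim e^{-x}\|g\|_{H^\sigma}\quad(x\ge0).
$$

*Proof.* The substitution $\tau=\xi^3$ gives $\|\psi\|_{H^s}\lesssim\|g\|_{H^\sigma}$. The dilation $u\mapsto u(\lambda x,t)$ multiplies each homogeneous piece of the $M$ norm by $|\lambda|^\alpha$, where
$$
\alpha\in\{-\tfrac12,\ s-\tfrac12,\ -\tfrac1p,\ -\tfrac15,\ s-\tfrac15\}\subset[-\tfrac12,\tfrac12].
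$$
Minkowski's inequality and (3) therefore give
$$
\|Wg\|_M\lesssim\|\psi\|_{H^s}\int\big(|\lambda|^{-1/2}+|\lambda|^{1/2}\big)\,d\mu(\lambda)\lesssim\|g\|_{H^\sigma}.
$$
By dominated convergence, $Wg\in C(\mathbb R_t;H^s)$.

The same substitution shows that $(S(t)\psi)(x)$ has time Fourier transform $e^{ix\xi}\hat g(\tau)$, where $\xi$ is the real cube root of $\tau$. Thus
$$
\mathcal F_tWg(x,\tau)=e^{-\frac i2x\xi-\frac{\sqrt3}2|x\xi|}\,\hat g(\tau).
$$
This gives $Wg\in\mathcal T$ with the stated bound, and $Wg(0,\cdot)=g$. For $x\ge0$ the multiplier equals $e^{-x(i\tau)^{1/3}}$, which is annihilated by $i\tau+\partial_x^3$. So the equation holds in $x>0$.

Fix $x\ge0$. The function $e^{-xz^{1/3}}$ is bounded and holomorphic in $\operatorname{Re}z>0$. By the Paley–Wiener theorem, $Wg(x,\cdot)$ vanishes for $t<0$, and its Laplace transform is $e^{-xz^{1/3}}$ times that of $g$. The first fact and continuity in time give the initial condition. The second, evaluated on $\operatorname{Re}z=1$, gives by (4)
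$$
\|e^{-t}Wg(x,\cdot)\|_{H^\sigma(\mathbb R)}\le e^{-x}\|e^{-t}g\|_{H^\sigma(\mathbb R)}\lesssim e^{-x}\|g\|_{H^\sigma}.\qquad\blacksquare
$$

### The Duhamel term on the line

For $F\in N^s$, extended by zero outside $0<t<1$, put
$$
DF(t)=\int_0^tS(t-t')F_x(t')\,dt'.
$$
The integral converges in $H^{-2}$ because $F\in L^1(\mathbb R^2)$.

**Lemma 2.** $\|DF\|_M\lesssim\|F\|_{N^s}$.

*Proof.* We combine the dual smoothing estimate of [KPV1] with the argument of Christ and Kiselev [ChK]. Write $DF(t)=S(t)y(t)$. The Fourier transform of $y(t_2)-y(t_1)$ is
$$
i\xi\int e^{-ix\xi}\,\mathcal F_t(1_{[t_1,t_2]}F)(x,\xi^3)\,dx.
$$
Minkowski's inequality and the substitution $\tau=\xi^3$ bound its $L^2$ norm by $C\|1_{[t_1,t_2]}F\|_N$. Applying this also to $\delta_hF$, we get
$$
\|y(t_2)-y(t_1)\|_{H^s}^2\lesssim\|1_{[t_1,t_2]}F\|_{N^s}^2\le m(t_2)-m(t_1),\qquad m(t):=\|1_{[0,t]}F\|_{N^s}^2.\tag{5}
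$$
The second inequality holds because, by Minkowski's inequality, $\|F_1\|_N^2+\|F_2\|_N^2\le\|F_1+F_2\|_N^2$ for functions with disjoint time supports. The function $m$ is continuous by dominated convergence. Hence $DF\in C_b(\mathbb R;H^s)$, with the required bound.

Normalize $m(1)=1$. Cut $[0,1]$ at the first times at which $m=j2^{-n}$, for $0<j<2^n$. This gives nested partitions into $2^n$ intervals, on each of which $m$ increases by $2^{-n}$. Let $y_n$ be the step function that agrees with $y$ at their left endpoints. Then $y_0=0$, and (5) gives $\sup_t\|y-y_n\|_{H^s}\lesssim2^{-n/2}$. So $y_n-y_{n-1}$ has at most $2^n$ steps, each of $H^s$ norm $O(2^{-n/2})$.

Let $r=\min(p,q)>2$. Functions with disjoint time supports satisfy
$$
\Big\|\sum_ju_j\Big\|_{L^p_xL^q_t}^r\le\sum_j\|u_j\|_{L^p_xL^q_t}^r,
$$
by the inclusion $\ell^r\subset\ell^q$ and the triangle inequality in $L^{p/r}_x$. Applying (2) on each step, we obtain
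$$
\|DF\|_{L^p_xL^q_t}\le\sum_{n\ge1}\|S(t)(y_n-y_{n-1})\|_{L^p_xL^q_t}\lesssim\sum_{n\ge1}2^{n/r-n/2}\lesssim1.
$$
In the case $s=0$, $(p,q)=(5,10)$, this says $\|DF\|_{L^5_xL^{10}_t}\lesssim\|F\|_N$. Applying that case to $F$ and $\delta_hF$ bounds the last part of the $M$ norm. $\blacksquare$

**Lemma 3.** *We have $\|S(t)\phi\|_{\mathcal T}\lesssim\|\phi\|_{H^s}$ and $\|DF\|_{\mathcal T}\lesssim\|F\|_{N^s}$. Also,*
$$
\|DF(x,\cdot)\|_{H^{1/3}(0,1)}\lesssim\int\min(1,e^{x'-x})\,\|F(x',\cdot)\|_{L^2}\,dx'.\tag{6}
$$

*Proof.* It suffices to prove bounds uniform in $x$. Continuity in $x$ then follows, since translations commute with both operators and act continuously on $H^s$ and $N^s$.

If $\hat\phi$ is supported in $|\xi|\ge1$, the substitution $\tau=\xi^3$ gives $\|(S(\cdot)\phi)(x)\|_{H^\sigma(\mathbb R)}\lesssim\|\phi\|_{H^s}$. If it is supported in $|\xi|\le1$, then $S(t)\phi$ and its time derivative are pointwise $O(\|\phi\|_{L^2})$. This proves the first bound.

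The function $v=DF$ is bounded in $L^2_x$, vanishes for $t\le0$, and solves $v_t+v_{xxx}=F_x$ on $\mathbb R^2$. Denote Laplace transforms at $z=1+i\tau$ by a tilde. Then $(z+\partial_x^3)\tilde v=\tilde F_x$, so
$$
\tilde v=G_z'*\tilde F,\qquad G_z(x)=\frac1{2\pi}\int\frac{e^{ix\xi}}{z+(i\xi)^3}\,d\xi.
$$
We use this formula to specify $v(x,\cdot)$ for every $x$.

The roots of $r^3=-z$ are $r_0=-z^{1/3}$ and $r_\pm=e^{\pm i\pi/3}z^{1/3}$. Here $\operatorname{Re}r_0\le-1$ by (4), and $\operatorname{Re}r_\pm>0$ because $|\arg z^{1/3}|<\pi/6$. By residues,
$$
G_z(x)=\frac{e^{r_0x}}{3r_0^2}\quad(x\ge0),\qquad G_z(x)=-\sum_\pm\frac{e^{r_\pm x}}{3r_\pm^2}\quad(x\le0).
$$
Consequently,
$$
\langle\tau\rangle^{2/3}|G_z(x)|+\langle\tau\rangle^{1/3}|G_z'(x)|\lesssim\min(1,e^{-x}).
$$
By Minkowski's inequality and Plancherel's theorem in $\tau$, the right side of (6) bounds $\|e^{-t}v(x,\cdot)\|_{H^{1/3}(\mathbb R)}$. This proves (6), and shows that the map $F\mapsto e^{-t}v(x,\cdot)$ is bounded from $N$ to $H^{1/3}(\mathbb R)$.

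For $F\in N_1$ we have $\tilde v=G_z*\tilde F_x$, so the same map is bounded from $N_1$ to $H^{2/3}(\mathbb R)$. Both bounds are uniform in $x$. The first settles $s=0$, and (C) settles $s>0$. $\blacksquare$

### The half-line solution operator

For $\phi\in H^s(\mathbb R^+)$, $f\in H^\sigma(0,1)$ and $F\in N^s$, define
$$
L(\phi,f,F)=v+W\big[1_{(0,1)}\,(f-v(0,\cdot))\big],\qquad v=S(t)\phi+DF.
$$
We also use the weighted norms
$$
[w]_r=\operatorname*{ess\,sup}_{x>0}\,e^{x/2}\|w(x,\cdot)\|_{L^r(0,1)}.
$$

**Proposition 4.** *The function $u=L(\phi,f,F)$ solves $u_t+u_{xxx}=F_x$ on $\mathbb R^+\times(0,1)$, with initial value $\phi$ and boundary value $f$. It satisfies*
$$
\|u\|_M+\|u\|_{\mathcal T}\lesssim\|\phi\|_{H^s}+\|f\|_{H^\sigma(0,1)}+\|F\|_{N^s}.\tag{7}
$$
*If $s=0$ and $F$ vanishes for $x<0$, then also*
$$
\|F\|_N\le2[F]_2,\qquad [L(0,f,F)]_6\lesssim\|f\|_{H^{1/3}(0,1)}+[F]_2.\tag{8}
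$$

*Proof.* Everything except (8) follows from (B) and Lemmas 1–3. The first part of (8) holds because $\int_0^\infty e^{-x/2}dx=2$. For the second, (6) gives
$$
e^{x/2}\|DF(x,\cdot)\|_{H^{1/3}(0,1)}\lesssim[F]_2\int e^{-|x-x'|/2}\,dx'\lesssim[F]_2.
$$
In particular, the argument of $W$ has $H^{1/3}$ norm at most $C(\|f\|_{H^{1/3}(0,1)}+[F]_2)$. Now use the decay in Lemma 1 and the embedding $H^{1/3}(0,1)\hookrightarrow L^6(0,1)$. $\blacksquare$

## 4. Proof of the theorem for $k\ge2$

The exponents in the table satisfy
$$
\frac kp+\frac1a=1,\qquad\frac kq+\frac1b=\frac12,\qquad
\Big(\frac1a,\frac1b\Big)=2\theta\Big(\frac12,\frac12\Big)+(1-2\theta)\Big(\frac15,\frac1{10}\Big).\tag{9}
$$
Let $Z_T$ be the Banach space of functions on $\mathbb R\times(0,T)$ with norm
$$
\|u\|_{Z_T}=\|u\|_{L^p_xL^q_T}+T^{-\theta}\|u\|_{(L^a_xL^b_T)^s}.
$$
By Fubini, $(L^2_xL^2_T)^s=L^2_TH^s_x$. The last identity in (9) and Hölder's inequality in $t$, $x$ and $h$ give
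$$
\|u\|_{(L^a_xL^b_T)^s}\lesssim\|u\|_{L^2_TH^s_x}^{2\theta}\,\|u\|_{(L^5_xL^{10}_T)^s}^{1-2\theta}\lesssim T^\theta\|u\|_M.
$$
Thus
$$
\|u\|_{Z_T}\lesssim\|u\|_M.\tag{10}
$$

The difference $\delta_h(u_0\cdots u_k)$ is a sum of $k+1$ products. Each has one factor $\delta_hu_j$, and its other factors are the remaining $u_i$ or their translates. Put $\delta_hu_j$ in $L^a_xL^b_T$ and the other factors in $L^p_xL^q_T$. Treat $u_0\cdots u_k$ itself in the same way. By (9) and Hölder's inequality,
$$
\|1_{(0,T)}\,u_0\cdots u_k\|_{N^s}\lesssim T^\theta\prod_{j=0}^k\|u_j\|_{Z_T}.\tag{11}
$$

Set $\ell=L(\phi,f,0)$ and $F(u)=-1_{(0,T)}u^{k+1}/(k+1)$. Consider the map
$$
\Phi(u)=L(\phi,f,F(u))=\ell+L(0,0,F(u)).
$$
By (7), (10) and (11), for $u,u'$ in the ball of radius $2A$ about $0$ in $Z_T$,
$$
\|\Phi(u)-\Phi(u')\|_{Z_T}\lesssim\|F(u)-F(u')\|_{N^s}\lesssim T^\theta A^k\|u-u'\|_{Z_T}.\tag{12}
$$
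Hence there is $c=c(k)>0$ such that $\Phi$ is a $\frac12$-contraction of this ball whenever
$$
\|\ell\|_{Z_T}\le A\qquad\text{and}\qquad T^\theta A^k\le c.\tag{13}
$$
By Proposition 4, the fixed point restricts to a solution of (1) in $E_T$.

If two data satisfy (13) with the same $A$ and $T$, their fixed points obey
$$
\|u-u'\|_{Z_T}\le2\|\ell-\ell'\|_{Z_T}\lesssim\|(\phi-\phi',f-f')\|_{\mathcal D}.
$$
Then (12) and (7) give the same bound for $\|u-u'\|_{E_T}$. It remains to arrange (13).

**If $k=2$ or $3$,** then $\theta>0$. For data of norm at most $R$, take $A=CR$ by (7) and (10), and then take $T=T(R)$ small.

**If $k\ge4$,** then $\theta=0$, and we take $A=c^{1/k}$. All exponents are finite, so for a fixed datum $\|\ell\|_{Z_T}\to0$ as $T\to0$, by dominated convergence. Choose $T$ with $\|\ell\|_{Z_T}\le A/2$. By (7) and (10), condition (13) then holds on a neighbourhood of that datum. $\blacksquare$

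## 5. Proof of the theorem for $k=1$

Now $s=0$ and $\sigma=\frac13$. Let $\|(\phi,f)\|_{\mathcal D}\le R$.

### Step 1: the solution on the line

This step is Bourgain's $L^2$ theorem [B] together with a trace bound. For completeness we prove it, by the Cauchy–Schwarz method of [KPV2]. We use
$$
\int\frac{dr}{\langle r\rangle^{4/3}\langle\tau-r\rangle^{4/3}}\lesssim\langle\tau\rangle^{-4/3},\qquad
\int\frac{dr}{|r|^\gamma\langle\tau-r\rangle^{4/3}}\lesssim\langle\tau\rangle^{-\gamma}\quad(0<\gamma<1).\tag{14}
$$
Both are clear for $|\tau|\le1$. Otherwise they follow by splitting the integral at $|r|=|\tau|/2$.

Let $\omega(\xi,\tau)=\langle\tau-\xi^3\rangle^{-4/3}$, so that $\|u\|_{X^{2/3}}^2=\iint|\hat u|^2/\omega$. We have
$$
\xi_1^3+(\xi-\xi_1)^3=\tfrac14\xi^3+r,\qquad r=3\xi(\xi_1-\xi/2)^2.
$$
Integrate first in $\tau_1$, and then change variables from $\xi_1$ to $r$. By (14),
$$
\omega*\omega(\xi,\tau)\lesssim\int\frac{d\xi_1}{\langle\tau-\xi^3/4-r\rangle^{4/3}}
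\lesssim\frac1{|\xi|^{1/2}\langle\tau-\xi^3/4\rangle^{1/2}}
\lesssim\frac{\langle\tau-\xi^3\rangle^{1/2}}{\xi^2}.
$$
The last step uses $|\xi|^3\lesssim\langle\tau-\xi^3\rangle\langle\tau-\xi^3/4\rangle$. By Cauchy–Schwarz,
$$
|\hat u*\hat v|^2\le(\omega*\omega)\cdot\Big(\frac{|\hat u|^2}\omega*\frac{|\hat v|^2}\omega\Big).
$$
Multiplying by $\xi^2\langle\tau-\xi^3\rangle^{-1/2}$ and integrating gives
$$
\|(uv)_x\|_{X^{-1/4}}\lesssim\|u\|_{X^{2/3}}\|v\|_{X^{2/3}}.
$$
By this estimate and (D), the map
$$
U\mapsto\eta(t)S(t)\phi-\tfrac12\eta(t/T_0)\int_0^tS(t-t')(U^2)_x\,dt'
$$
is a $\frac12$-contraction of a ball of radius $CR$ in $X^{2/3}$, once $T_0^{1/12}R$ is small. Its fixed point $U$ solves KdV on $\mathbb R\times(0,T_0)$ with $U(\cdot,0)=\phi$. Two such solutions satisfy $\|U-U'\|_{X^{2/3}}\lesssim\|\phi-\phi'\|_{L^2}$.

Next, (14) with $r=\xi^3$ and $\gamma=\frac23$ gives $\int\omega\,d\xi\lesssim\langle\tau\rangle^{-2/3}$. By Cauchy–Schwarz in $\xi$,
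$$
\|u(x,\cdot)\|_{H^{1/3}}^2\lesssim\int\langle\tau\rangle^{2/3}\Big(\int|\hat u|\,d\xi\Big)^2d\tau\lesssim\|u\|_{X^{2/3}}^2.
$$
Translations act continuously on $X^{2/3}$, so $X^{2/3}\hookrightarrow\mathcal T\hookrightarrow L^\infty_xL^6_t$. Thus $U$ has norm $O(R)$ and is a Lipschitz function of $\phi$ in each of $C([0,1];L^2)$, $\mathcal T$ and $L^\infty_xL^6_t$.

### Step 2: the boundary correction

Let $T\le T_0$. We seek $u=U+w$, where on $\mathbb R^+\times(0,1)$
$$
w=\Psi(w):=L\big(0,\ f-U(0,\cdot),\ F\big),\qquad F=-1_{\{x>0,\ 0<t<T\}}\big(Uw+\tfrac12w^2\big).
$$
We work in the Banach space with norm $[\,\cdot\,]_6$. Hölder's inequality in time gives
$$
[1_{(0,T)}\,vw]_2\le T^{1/6}\,[w]_6\,\operatorname*{ess\,sup}_{x>0}\|v(x,\cdot)\|_{L^6(0,1)}.\tag{15}
$$
The last factor is $O(R)$ for $v=U$, and it is always at most $[v]_6$. By (8),
$$
\begin{aligned}
[\Psi(0)]_6&\le CR,\\
[\Psi(w)-\Psi(w')]_6&\le CT^{1/6}\big(R+[w]_6+[w']_6\big)\,[w-w']_6.
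\end{aligned}
$$
So $\Psi$ is a contraction of the ball $\{[w]_6\le2CR\}$ once $T^{1/6}R$ is small.

For the fixed point, $F\in N$ by (8). Proposition 4 then shows that $w\in E_T$ and that, on $\mathbb R^+\times(0,T)$,
$$
w_t+w_{xxx}+(Uw+\tfrac12w^2)_x=0,\qquad w(x,0)=0,\qquad w(0,t)=f(t)-U(0,t).
$$
Hence $u=U+w\in E_T$ solves (1), and $T$ depends only on $R$.

Finally, take two data of norm at most $R$, at distance $d$ in $\mathcal D$. Step 1, (8) and (15) give
$$
[w-w']_6\lesssim d+[F-F']_2,\qquad[F-F']_2\lesssim T^{1/6}R\,\big(d+[w-w']_6\big).
$$
Since $T^{1/6}R$ is small, it follows that $\|F-F'\|_N\le2[F-F']_2\lesssim d$. By (7) and Step 1, $\|u-u'\|_{E_T}\lesssim d$. This completes the proof of the theorem. $\blacksquare$
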